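\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\IZ}{\mathbb Z}
\newcommand{\IR}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\2}{\mathbf 2}
\newcommand{\ILC}{\mathsf{ILC}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Short proofs for centerpole sets in Abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A set $C$ in an abelian group is $k$-centerpole if every $k$-coloring of the group admits an unbounded monochromatic set with a center of symmetry in $C$. We give short proofs of the main results of Banakh and Chervak on the least size $c_k$ of such a set: the reduction to the groups $\IR^n\times\IZ^{m-n}$, the equality $c_4(\IZ^4)=12$, and the general upper and lower bounds. Their sandwich theorem, the source of the upper bounds, is deduced from one tiling of space by slanted bricks. Their bound $c_k(\IZ^m)\ge k+4$ for $m\ge k\ge4$ is improved to $2k$.
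\end{abstract}
\maketitle

\section{Introduction}

Banakh and Protasov \cite{BP} showed that whenever $\IZ^k$ is colored with $k$ colors, some color class contains an infinite centrally symmetric set. Finitely many centers suffice for all colorings at once. Banakh \cite{Ba} placed the least number of centers between $\frac12k(k+1)$ and $2^k-1$. Banakh and Chervak \cite{BC} improved both bounds, found the value $12$ for $k=4$, and extended the results to a wide class of topological groups. We give simpler proofs of their theorems.

All groups are abelian and Hausdorff, and \emph{bounded} means totally bounded. A \emph{$k$-coloring} is a map into $\{0,\dots,k-1\}$, where $k$ is finite.

\begin{definition}
A subset $C$ of a topological group $G$ is \emph{$k$-centerpole} if for every $k$-coloring of $G$ there are $c\in C$ and an unbounded monochromatic set $S$ with $S=2c-S$. We write $c_k(G)$ for the least size of such a set $C$, and $c_k(G)=\infty$ if there is none. Allowing only Borel colorings gives the number $c_k^B(G)\le c_k(G)$.
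\end{definition}

A coloring $\chi$ \emph{avoids} a finite set $C$ if the points $x$ with $\chi(x)=\chi(2c-x)$ for some $c\in C$ form a bounded set. Thus $C$ is $k$-centerpole exactly when no $k$-coloring avoids it. Passing to a subgroup cannot decrease $c_k$ or $c_k^B$. For $k=1$ both numbers equal $1$ in every unbounded group, so we consider $k\ge2$.

Following \cite{BC}, call $G$ an \emph{$\ILC$-group} if the closure of every finitely generated subgroup is locally compact. For $A=\IR$ or $\IZ$, let $r_A(G)\le\w$ be the supremum of the integers $r$ such that $A^r$ embeds in $G$ as a topological group. Put $G[2]=\{x\in G:2x=0\}$. If $G[2]$ is unbounded, then $\{0\}$ is $k$-centerpole for all $k$. The first theorem handles the remaining case. In it $\w-\w=0$, and $\w-n=\w$ for finite $n$.

\begin{theorem}\label{t:red}
Let $k\ge2$, and let $G$ be an $\ILC$-group with bounded $G[2]$ and ranks $n=r_\IR(G)$, $m=r_\IZ(G)$. Then $c_k(G)=c_k(\IR^n\times\IZ^{m-n})$ if $k\le m$, and $c_k(G)\ge\w$ if $k>m$. For metrizable $G$ the same holds for $c_k^B$.
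\end{theorem}

In particular, $c_k(G)=c_k(\IZ^m)$ for a discrete group $G$ of free rank $m\ge k$ with finite $G[2]$. The next theorem gives the values and bounds. It applies to every $\IR^n\times\IZ^{m-n}$ with $n\le m\le\w$.

\begin{theorem}\label{t:main}
Let $G$ be as in Theorem~\ref{t:red}, and let $2\le k\le m$. Then
\begin{enumerate}
\item $c_k(G)=3$ if $k=2$, and $c_k(G)=6$ if $k=3$;
\item $c_k(G)=12$ if $k=m=4$;
\item $c_k(G)\le 2^k-1-\max_{s\le k-2}\binom{k-1}{s-1}$;
\item $c_k(G)\ge\frac12(k^2+3k-4)$ if $k=m\ge4$;
\item $c_k(G)\ge 2k$ if $k\ge4$.
\end{enumerate}
For metrizable $G$ the same holds for $c_k^B$.
\end{theorem}

The upper bounds come from the following sets. Write $\2^k=\{0,1\}^k$ and $\Sigma x=x_1+\dots+x_k$. Let $\2^k_{<s}$ and $\2^k_{>s}$ consist of the points $x\in\2^k$ with $\Sigma x<s$ and $\Sigma x>s$, respectively.

\begin{definition}[\cite{BC}]
The \emph{sandwich} $\Xi^k_s\subset\IZ\times\IZ^k$ is the set
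$$\Xi^k_s=\big(\{-1\}\times\2^k_{<s}\big)\cup\big(\{0\}\times\2^k_{<k}\big)\cup\big(\{1\}\times\2^k_{>s}\big).$$
For an integer $s$ it has $2^{k+1}-1-\binom ks$ points.
\end{definition}

\begin{theorem}\label{t:sand}
If $k\ge1$ and $s\le k-2$, then $\Xi^k_s$ is $(k+1)$-centerpole in $\IZ^{1+k}$.
\end{theorem}

These are Theorems 1, 2(1)--(4), 3(1)--(3) and 5 of \cite{BC}, with $2k$ in place of $k+4$ in Theorem~\ref{t:main}(5). They cover the results announced in the abstract of \cite{BC}, in the form established there. (That abstract omits the hypothesis on $G[2]$. It also states the quadratic bound for all $m\ge k$, whereas the paper proves it for $m=k$, as we do.) We do not revisit the supplementary results of \cite{BC} on $k>m$, strict monotonicity and stabilization, or Borel colorings of non-metrizable groups.

The outline of our argument is that of \cite{BC}, the only earlier proof we know. In particular, the idea of contracting an antipodal equator inside a large sphere comes from \cite{Ba} and \cite{BC}. The simplifications are these.
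\begin{itemize}
\item One explicit tiling replaces the triangulation, the two interpolating maps and the homotopies used for Theorem~\ref{t:sand}. The covering lemma then has three cases instead of seventeen.
\item The long analysis of eleven points in $\IR^4$ becomes two short claims and a count of disjoint pairs.
\item One greedy coloring replaces the separate constructions that add zero, one or two centers in a new dimension.
\item Theorem~\ref{t:red} is proved without completions or stabilization lemmas.
\end{itemize}
No result of \cite{Ba} or \cite{BC} is assumed. We use the Borsuk--Ulam theorem and, for the passage to general groups, the structure theorem for locally compact groups and Stone's theorem. Each is stated where it is needed.

Sections~\ref{s:cover} and \ref{s:sand} prove Theorem~\ref{t:sand}. Sections~\ref{s:T} and \ref{s:enlarge} give the lower bounds in Euclidean spaces. Section~\ref{s:sub} deals with subgroups, and Section~\ref{s:end} assembles the first two theorems. Throughout, $\|\cdot\|$ is the maximum norm.

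\section{Two covering lemmas}\label{s:cover}

Fix $k\ge1$ and $s\le k-2$, and write $\Xi=\Xi^k_s$. For $I\subset\{1,\dots,k\}$ let $\2^I$ be the set of points of $\2^k$ that vanish outside $I$. For $a\in\IR$ put
$$\tau(I,a)=\{(0,w):w\in\2^I,\ \Sigma w\le a\}\cup\{(1,w):w\in\2^I,\ \Sigma w\ge a\}.$$

\begin{lemma}\label{l:cover}
If $|I|<k$ or $a=k-1$, then $\tau=\tau(I,a)$ lies in an integer shift of $\Xi$.
\end{lemma}

\begin{proof}
Either hypothesis gives $\Sigma w<k$ for all $(0,w)\in\tau$. So $\tau\subset\Xi$ if $a>s$. If $a\le s$, then $a\ne k-1$, and there is an index $i\notin I$. For $a<s$ we have $\tau-(1,0)\subset\Xi$. For $a=s$ we have $\tau+(0,e_i)\subset\Xi$, where $e_i$ is the $i$th unit vector, because $s<s+1<k$.
\end{proof}

The Borsuk--Ulam theorem \cite[Theorem 2.1.1]{Mat} says that a continuous map from a cube $[-r,r]^k$ to $\IR^k$ that is odd on the boundary has a zero. The following consequence is classical.

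\begin{lemma}\label{l:borsuk}
Let closed sets $F_0,\dots,F_k$ cover $Q=[-r,r]^k$. If none of them contains a pair $x,-x\in\partial Q$, then they have a common point.
\end{lemma}

\begin{proof}
Choose continuous functions $f_i:Q\to[0,\infty)$ with zero sets $F_i$. Extend $f=(f_0,\dots,f_k)$ to $2Q$ by
$$f((1+\lambda)x)=f(x)-\lambda f(-x),\qquad x\in\partial Q,\quad 0<\lambda\le1.$$
The extension is odd on $\partial(2Q)$. Applying the Borsuk--Ulam theorem to $(f_i-f_0)_{i=1}^k$, we find a point $p$ where all $f_i$ agree. It is not of the form $(1+\lambda)x$ above, since there $f_i<0$ if $x\in F_i$, and $f_j>0$ if $-x\in F_j$. So $p\in Q$. Then one $f_i(p)$ vanishes, and hence all do.
\end{proof}

\section{Proof of Theorem~\ref{t:sand}}\label{s:sand}

Suppose that a $(k+1)$-coloring $\chi_0$ of $\IZ^{1+k}$ avoids $\Xi$, and put $\chi(u)=\chi_0(2u)$. Then for some integer $N\ge1$,
\begin{equation}\label{e:avoid}
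\chi(u)\ne\chi(v)\quad\text{whenever}\quad u+v\in\Xi\ \text{ and }\ \|u\|\ge N-1.
\end{equation}

Let $\e=\frac1{3k}$. For $u=(j,z)\in\IZ\times\IZ^k$, the \emph{brick} $B(u)$ is the set of points $(t,x)\in\IR\times\IR^k$ such that
$$y:=z-x+(\tfrac14,\dots,\tfrac14)\in[0,1]^k\qquad\text{and}\qquad|t+\e\Sigma y-j|\le\tfrac12.$$
The bricks are slightly slanted unit cubes, and they cover $\IR^{1+k}$. Since $0\le\e\Sigma y\le\frac13$, every point of $B(u)$ is within distance $1$ of $u$.

Put $K=[-N,N]^k$ and $h=N+\frac12-\e(k-1)$, so that $N<h<N+1$. Consider the walls and lid of the box $[0,h]\times K$:
$$D=\big([0,h]\times\partial K\big)\cup\big(\{h\}\times K\big).$$
If $B(u)$ meets $D$, then $\|u\|\ge N-1$, so (\ref{e:avoid}) applies to $u$.

\begin{claim}\label{c:rim}
If $x\in\partial K$, $(0,x)\in B(u)$ and $(0,-x)\in B(v)$, then $u+v\in\Xi$.
\end{claim}

\begin{proof}
Since $t=0$, we have $u=(0,z)$ and $v=(0,z')$. Both $z_i-x_i$ and $z_i'+x_i$ lie in $[-\frac14,\frac34]$, so $z_i+z_i'\in\{0,1\}$ for all $i$. For an index with $x_i=\pm N$ we get $z_i=x_i=-z_i'$. Hence $z+z'\in\2^k_{<k}$.
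\end{proof}

\begin{claim}\label{c:star}
For every $p\in D$, the set $\{u:p\in B(u)\}$ lies in an integer shift of $\Xi$.
\end{claim}

\begin{proof}
Let $p=(t,x)$ and $I=\{i:x_i\in\IZ+\frac14\}$. The points $z\in\IZ^k$ with $y\in[0,1]^k$ form a set $z^0+\2^I$. For $z=z^0+w$ we have $t+\e\Sigma y=b+\e\Sigma w$, where $b$ does not depend on $w$. Put $j=\lfloor b\rfloor$, and define $a$ by $b+\e a=j+\frac12$. All the numbers $b+\e\Sigma w$ lie in $[j,j+\frac43)$. Therefore
$$\{u:p\in B(u)\}=(j,z^0)+\tau(I,a).$$
If $|I|=k$, then $x$ has no integer coordinate, so $x\notin\partial K$ and $t=h$. Also $y=w$, so $b=h$, $j=N$ and $a=k-1$. Thus Lemma~\ref{l:cover} always applies.
\end{proof}

Let $F_i$ be the union of the sets $D\cap B(u)$ with $\chi(u)=i$. The sets $F_0,\dots,F_k$ are closed and cover $D$. The map $(t,x)\mapsto(1+h-t)x$ identifies $D$ with the cube $(1+h)K$, and the pairs $(0,\pm x)$ with the antipodal pairs on its boundary. By Claim~\ref{c:rim} and (\ref{e:avoid}), no $F_i$ contains such a pair.

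Lemma~\ref{l:borsuk} gives a point of $D$ that lies in bricks $B(u_0),\dots,B(u_k)$ with $\chi(u_i)=i$. By Claim~\ref{c:star}, there is $v\in\IZ^{1+k}$ with $u_i+v\in\Xi$ for all $i$. Now (\ref{e:avoid}) leaves no color for $v$, a contradiction.\qed

\section{$T$-shaped sets}\label{s:T}

The following notion is due to Banakh \cite{Ba}. We use it in the form given by \cite[Proposition 2]{BC}.

\begin{definition}
A finite set $C\subset\IR^k$ is \emph{$T$-shaped} if there are affine functions $\ell_1,\dots,\ell_r$, $r<k$, whose linear parts are independent, such that for each $c\in C$ the sequence $\ell_1(c),\dots,\ell_r(c)$ has a non-positive term and the first such term is zero. Let $t_k$ be the least size of a set in $\IR^k$ that is not $T$-shaped.
\end{definition}

Thus $t_1=1$, and for $k\ge2$ every finite subset of a hyperplane is $T$-shaped. The next lemma is also Banakh's \cite[Lemma 7]{Ba}. It is quoted in \cite{BC}; here is a direct proof.

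\begin{lemma}\label{l:color}
For $k\ge2$, every $T$-shaped set $C\subset\IR^k$ is avoided by a Borel $k$-coloring.
\end{lemma}

\begin{proof}
Take affine coordinates $(t,x)\in\IR\times\IR^{k-1}$ with $x_i=\ell_i$ for $i\le r$. Put $P=\{2x:(t,x)\in C\}$, and choose $M>0$ with $2C\subset[-M,M]^k$. Let $\theta(x)=0$ if $\|x\|\le3M$, and $\theta(x)=M$ otherwise. Define a $k$-coloring $\varphi$ of $\IR^{k-1}$: the color $\varphi(x)$ is the least $i\ge1$ with $x_i<-\theta(x)$, or $0$ if there is no such $i$.

(a) \emph{If $x+x'\in P$ and $\|x\|>4M$, then $\varphi(x)\ne\varphi(x')$.} Indeed, $\theta(x)=\theta(x')=M$. A common color $i\ge1$ would give $x_i+x_i'<-2M$. The common color $0$ would give $-M\le x_i\le2M$ for all $i$.

(b) \emph{Every shift $P+u$ misses a color.} Suppose not. Then $P+u$ contains a point with all coordinates $\ge-M$ and, for each $i$, a point with $x_i<0$. Its diameter is at most $2M$, so $\theta=0$ on it. If all $u_j<0$, a point $p+u$ of color $0$ has all $p_j>0$. Otherwise let $i$ be the least index with $u_i\ge0$. A point $p+u$ of color $i$ then has $p_1,\dots,p_{i-1}>0>p_i$. Both outcomes contradict the $T$-shape of $C$.

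Define a Borel coloring of $\IR^k$ by
$$\chi(t,x)=\begin{cases}\varphi(x)&\text{if $t\ge0$ or $\|x\|>4M$},\\ \text{the least color outside $\varphi(P-x)$}&\text{otherwise}.\end{cases}$$
Let $(t,x)+(t',x')\in2C$ and $\|(t,x)\|>5M$. If $\|x\|>5M$, then $\|x'\|>4M$, and the two colors differ by (a). Otherwise $|t|>5M$, so $t$ and $t'$ have opposite signs, say $t>0>t'$. Then $\chi(t,x)=\varphi(x)\in\varphi(P-x')$. This differs from $\chi(t',x')$ by (a) if $\|x'\|>4M$, and by definition if $\|x'\|\le4M$.
\end{proof}

Let a finite set $C$ affinely span $\IR^k$. By a \emph{facet} of $C$ we mean the set $F$ of all points of $C$ on a facet of its convex hull, so $|F|\ge k$. We write $\ell_F$ for an affine function that is zero on $F$ and positive on $C\setminus F$. The next lemma is the projection argument of \cite[Theorem 6]{BC}.

\begin{lemma}\label{l:peel}
Let $k\ge2$, and let $F$ be a facet of a finite set $C\subset\IR^k$ that is not $T$-shaped. Then $|C\setminus F|\ge t_{k-1}$. If $|C|<2t_{k-1}$, then $\ell_F$ is not constant on $C\setminus F$, and $|C\setminus F|>t_{k-1}$.
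\end{lemma}

\begin{proof}
Let $H=\{\ell=0\}$ be a hyperplane with $\ell\ge0$ on $C$, and let $\pi$ be a parallel projection onto $H$. If functions $\ell_i$ showed $\pi(C\setminus H)$ to be $T$-shaped in $H$, then $\ell,\ell_1\circ\pi,\ell_2\circ\pi,\dots$ would do the same for $C$. So $|\pi(C\setminus H)|\ge t_{k-1}$, and the first assertion follows.

If $\ell_F$ is constant on $C\setminus F$, take for $H$ its level hyperplane through $C\setminus F$. This gives $|F|\ge t_{k-1}$, hence $|C|\ge2t_{k-1}$. If it is not constant, take $\ell=\ell_F$ and project along a line through two points of $C\setminus F$ at different levels.
\end{proof}

Consequently,
\begin{equation}\label{e:rec}
t_k\ge t_{k-1}+k\qquad\text{and}\qquad t_k\ge\min\{2t_{k-1},\,t_{k-1}+k+1\}.
\end{equation}
In particular, $t_2\ge3$ and $t_3\ge6$. Dimension four needs one more step.

\begin{lemma}\label{l:12}
$t_4\ge12$.
\end{lemma}

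\begin{proof}
Suppose that $C\subset\IR^4$ is not $T$-shaped and $|C|\le11$. Let $F$ be any facet of $C$, and put $D=C\setminus F$. Lemma~\ref{l:peel} gives $|D|\ge7$, so $|F|=4$ and $|D|=7$. It also shows that $D$ lies in no hyperplane parallel to $F$. Nor does $D$ lie in another hyperplane $\{\ell=0\}$, for then $\ell_F,\ell$ would make $C$ $T$-shaped. So $D$ spans $\IR^4$.

The two claims below recover part of the structure found in \cite[Claims 12--15]{BC}.

\begin{claim}\label{c:tri}
If $E$ is a facet of $D$ not parallel to $F$, then $D\setminus E$ consists of three non-collinear points, and $\ell_F$ and $\ell_E$ are constant on it.
\end{claim}

Since $|D\setminus E|\le3$, the linear functionals constant on $D\setminus E$ form a space $V$ of dimension at least $2$, with equality only for three non-collinear points. Let $W$ be the two-dimensional space spanned by the linear parts of $\ell_F$ and $\ell_E$. A functional in $V\setminus W$, minus its value on $D\setminus E$, would be a third function making $C$ $T$-shaped. So $V=W$, which proves the claim.

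\begin{claim}\label{c:six}
There is a six-point set $A_F\subset C\setminus F$ that lies in a hyperplane parallel to $F$ and has no three collinear points.
\end{claim}

Take a facet $E$ of $D$ not parallel to $F$, and put $\Delta=D\setminus E$. By Claim~\ref{c:tri}, $E$ is a tetrahedron and $\ell_F$ has a single value on $\Delta$. Choose $p\in E$ where $\ell_F$ has a different value. The second facet $E'$ of $D$ through the triangle $E\setminus\{p\}$ omits $p$ and meets $\Delta$. If it were not parallel to $F$, then by Claim~\ref{c:tri} the function $\ell_F$ would be constant on $D\setminus E'$. This is impossible, as that set would consist of $p$ and two points of $\Delta$. So $\ell_F$ is constant on $E'$, and hence on $A_F=(E\setminus\{p\})\cup\Delta$. This set consists of two triangles at different levels of $\ell_E$, so no three of its points are collinear. The claim follows.

Now fix $F$. For each of the four triangles $\sigma\subset F$, let $F_\sigma$ be the second facet of $C$ through $\sigma$. The six-point sets $A_F$ and $A_{F_\sigma}$ lie in the eight-point set $C\setminus\sigma$, so they share a four-point set $S_\sigma$. This set lies in a plane parallel to $\sigma$. Two such planes meet in at most a line, so $|S_\sigma\cap S_{\sigma'}|\le2$ for $\sigma\ne\sigma'$. The sets $A_F\setminus S_\sigma$ are therefore four disjoint pairs in a six-point set, which is absurd.
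\end{proof}

Put $b_2=3$, $b_3=6$, and $b_k=\frac12(k^2+3k-4)$ for $k\ge4$. Then $b_4=12$, and $b_k=b_{k-1}+k+1\le2b_{k-1}$ for $k\ge5$. So (\ref{e:rec}) and Lemmas~\ref{l:color} and \ref{l:12} give
\begin{equation}\label{e:low}
c_k^B(\IR^k)\ge t_k\ge b_k\qquad(k\ge2).
\end{equation}

\section{Adding centers in a new dimension}\label{s:enlarge}

The next proof uses the standard Borel version of greedy coloring, which goes back to Kechris, Solecki and Todorcevic \cite{KST}.

\begin{lemma}\label{l:greedy}
Let $k\ge2$. Suppose that a finite set $C\subset\IR^n$ lies in a closed half-space with boundary $H$, and $|C\setminus H|\le k-2$. If a Borel $k$-coloring of $H$ avoids $C\cap H$, then it extends to a Borel $k$-coloring of $\IR^n$ that avoids $C$.
\end{lemma}

\begin{proof}
Let $U$ be the interior of the half-space. Give color $0$ to the opposite open half-space and to $C\cap U$. Write $U\setminus C$ as the union of a sequence of open balls. Each ball is convex and misses $C$, so it contains no pair $x,2c-x$ with $c\in C$.

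Treat the balls in order. Give each uncolored point $x$ of the current ball the least color in $\{1,\dots,k-1\}$ not already carried by a point $2c-x$ with $c\in C\cap U$. At most $k-2$ colors are excluded, so this defines a Borel coloring.

Consider points $x,2c-x\notin C$ with $c\in C$. If $c\in U$, at least one of them lies in $U$, and the rule gives them different colors. If $c\in H$, then either both lie in $H$, where the given coloring avoids $c$, or they lie on opposite sides of $H$ and exactly one has color $0$.
\end{proof}

\begin{lemma}\label{l:alln}
$c_k^B(\IR^n)\ge\min\{b_k,2k\}$ for all finite $n\ge k\ge2$.
\end{lemma}

\begin{proof}
We use induction on $n$, starting from (\ref{e:low}). Let $n>k$ and $|C|<\min\{b_k,2k\}$. Let $H$ be a hyperplane containing $C$ or, if there is none, the hyperplane of a facet of $C$. Then $|C\setminus H|\le(2k-1)-(k+1)=k-2$. Apply the induction hypothesis to $C\cap H$, and then Lemma~\ref{l:greedy}.
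\end{proof}

\section{Passing to subgroups}\label{s:sub}

Call a group \emph{elementary} if it is topologically isomorphic to $\IR^a\times\IZ^b$ with $a,b$ finite. By the structure theorem \cite[Theorem 24]{Mor}, a compactly generated locally compact abelian group is a topological direct sum $L\oplus K$, with $L$ elementary and $K$ compact. This applies to the closure of a finitely generated subgroup of an $\ILC$-group.

\begin{lemma}\label{l:sub}
Let $k\ge2$, and let $G$ be an $\ILC$-group with bounded $G[2]$. If $c_k(G)$ is finite, then $c_k(G)=c_k(L)$ for some elementary subgroup $L\subset G$. For metrizable $G$ the same holds for $c_k^B$.
\end{lemma}

\begin{proof}
Let $C$ be a $k$-centerpole set of least size. Write the closure of $\langle C\rangle$ as $H=L\oplus K$, and let $q:H\to L$ be the projection. It suffices to show that $q(C)$ is $k$-centerpole in $L$. Suppose that a $k$-coloring $\chi$ of $L$ avoids it.

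The subgroup $2H=2L\oplus2K$ is closed in $G$, and hence so is
$$H'=\{x\in G:2x\in2H\}=H+G[2].$$
The formula $q'(x)=\frac12q(2x)$ extends $q$ to a continuous homomorphism $H'\to L$. The preimage of a bounded set $B\subset L$ is the bounded set $B+K+G[2]$. So $\chi\circ q'$ avoids $C$ in $H'$.

We color the rest of $G$ as in \cite[Lemmas 8 and 9]{BC}. On the open set $X=(G\setminus H')/2H$ in $G/2H$, every map $x\mapsto2c-x$ with $c\in C$ induces the involution $\xi\mapsto-\xi$, which has no fixed point in $X$. Give the two cosets of each pair $\{\xi,-\xi\}$ the colors $0$ and $1$. The resulting coloring of $G$ avoids $C$, a contradiction.

In the Borel case the last choice must be Borel. If $G$ is metrizable, then $G/2H$ has an invariant metric, so $X\to X/\pm$ is a two-sheeted covering of a metrizable space. By Stone's theorem \cite[4.4.1]{En}, every open cover of such a space has a $\sigma$-discrete open refinement. Hence $X/\pm$ is the union of countably many evenly covered open sets. Choose an open sheet $V_j$ over each. For the least $j$ with $\xi\in V_j\cup-V_j$, give $\xi$ the color $0$ if $\xi\in V_j$, and $1$ otherwise.
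\end{proof}

\begin{lemma}\label{l:rank}
An elementary group $\IR^a\times\IZ^b$ embeds in an $\ILC$-group $G$ if and only if $a\le r_\IR(G)$ and $a+b\le r_\IZ(G)$.
\end{lemma}

\begin{proof}
Necessity is clear. Conversely, take copies of $\IR^a$ and $\IZ^{a+b}$ in $G$. Since $\IR^a$ has a dense finitely generated subgroup, both lie in the closure $L\oplus K$ of one finitely generated subgroup, with $L\cong\IR^r\times\IZ^s$. Both copies are closed and meet $K$ trivially. The projection onto $L$ is a closed map, so it embeds them in $L$. Hence $a\le r$ and $a+b\le r+s$, and $\IR^a\times\IZ^b$ embeds in $L$.
\end{proof}

\section{Proofs of Theorems~\ref{t:red} and \ref{t:main}}\label{s:end}

Both proofs apply verbatim to $c_k^B$ when $G$ is metrizable.

\begin{proof}[Proof of Theorem~\ref{t:red}]
Let $k\le m$. Then $G$ contains $\IZ^k$, so $c_k(G)$ is finite by Theorem~\ref{t:sand}. By Lemma~\ref{l:sub}, it is the minimum of $c_k(L)$ over the elementary subgroups $L$ of $G$. By Lemma~\ref{l:rank}, this minimum depends only on $n$ and $m$. The group $\IR^n\times\IZ^{m-n}$ satisfies the same hypotheses and has the same ranks, which proves the equality.

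Let $k>m$. Every elementary subgroup of $G$ embeds in a hyperplane of $\IR^k$, so by Lemma~\ref{l:color} it has no finite $k$-centerpole set. By Lemma~\ref{l:sub}, neither has $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Since $G$ contains $\IZ^k$, Theorem~\ref{t:sand} gives $c_k(G)\le|\Xi^{k-1}_{s-1}|$ for every integer $s\le k-2$. This is (3). For $k=2,3,4$ the bound equals $3,6,12$.

By Lemma~\ref{l:sub}, $c_k(G)=c_k(L)$ for an elementary subgroup $L$. It embeds in $\IR^r$ for some finite $r$ with $k\le r\le m$, so $c_k(G)\ge c_k^B(\IR^r)$. If $m=k$, then (\ref{e:low}) gives (4) and completes (2). In general, Lemma~\ref{l:alln} gives $c_k(G)\ge\min\{b_k,2k\}$. This minimum equals $3$ for $k=2$, $6$ for $k=3$, and $2k$ for $k\ge4$, which proves (1) and (5).
\end{proof}

\section{Open problems}

The arguments above do not settle two questions raised in \cite{BC}: whether $c_k(\IZ^m)$ is independent of $m\ge k$, and whether $c_k(\IZ^k)$ grows exponentially. For the first, the smallest undecided case is $8\le c_4(\IZ^5)\le12$.

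\begin{thebibliography}{9}

\bibitem{Ba} T.~Banakh, \emph{On a cardinal group invariant related to decompositions of Abelian groups}, Math. Notes \textbf{64} (1998), 295--302.

\bibitem{BC} T.~Banakh, O.~Chervak, \emph{Centerpole sets for colorings of abelian groups}, J. Algebraic Combin. \textbf{34} (2011), 267--300. Statement numbers refer to arXiv:1003.2588.

\bibitem{BP} T.~Banakh, I.~Protasov, \emph{Asymmetric decompositions of Abelian groups}, Math. Notes \textbf{66} (1999), 8--15.

\bibitem{En} R.~Engelking, \emph{General Topology}, Heldermann, Berlin, 1989.

\bibitem{KST} A.~Kechris, S.~Solecki, S.~Todorcevic, \emph{Borel chromatic numbers}, Adv. Math. \textbf{141} (1999), 1--44.

\bibitem{Mat} J.~Matou\v sek, \emph{Using the Borsuk--Ulam Theorem}, Springer, Berlin, 2003.

\bibitem{Mor} S.~Morris, \emph{Pontryagin Duality and the Structure of Locally Compact Abelian Groups}, Cambridge University Press, 1977.

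\end{thebibliography}

\end{document}
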